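\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}

\title{Sparse Abelian High Dimensional Expanders,\\ One Dimension at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dikstein, Liu and Wigderson proved that for all $\lambda,\varepsilon>0$ and $d\ge 2$ there are $d$-dimensional Cayley $\lambda$-local spectral expanders over $\F_2^n$ of degree at most $2^{n^\varepsilon}$. We give a short, self-contained proof of this theorem, using a new construction.

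The proof is an induction on $d$. Each step inherits the expansion of all links but one from the previous step, and the remaining link is controlled by the bias of a multilinear polynomial. Sparsity comes from counting dimensions in a tensor power. A different choice of parameters gives, in every fixed dimension, $\lambda=o(1)$ and a degree $D$ with $\log\log D\le(\log\log n)^{1+o(1)}$.
\end{abstract}

\section{Introduction}

Sparse expander graphs are easy to find, even among highly symmetric graphs. For instance, $O(n)$ random vectors generate an expanding Cayley graph over $\F_2^n$ \cite{AR94}. Sparse high dimensional expanders (HDXs) are much harder to come by. The standard bounded degree examples come from group theory \cite{LSV05,KO18}, and a continuing line of work asks how close one can get with elementary tools (see \cite{HR26} for a recent example). Cayley complexes over $\F_2^n$ are a natural test case. Random generators are of no use here, since a small random set spans no triangles.

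This paper revisits the main theorem of Dikstein, Liu and Wigderson \cite{DLW25} on such complexes, and proves it by a much shorter route.

\subsection{Local spectral expanders}

For a weighted graph $G$, let $\lambda(G)$ be the largest absolute value of a nontrivial eigenvalue of its random walk. The link graph of a face $\sigma$ in a simplicial complex has an edge $\{x,y\}$ for each face $\sigma\cup\{x,y\}$ with two more vertices than $\sigma$. The weights are specified in Section~\ref{sec:complexes}.

\begin{definition}[Local spectral expansion]\label{def:lse}
A $d$-dimensional complex is a \emph{$\lambda$-local spectral expander} if the link graph $G$ of every face with at most $d-1$ vertices, including the empty face, satisfies $\lambda(G)\le\lambda$.
\end{definition}

The definition in \cite{DLW25} asks for this bound only for faces with exactly $d-1$ vertices, and for connectivity of the other link graphs. For $\lambda<1$ it is implied by ours.

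\paragraph{Previous constructions.}
Conlon \cite{Con19} and Conlon, Tidor and Zhao \cite{CTZ20} built sparse hypergraph expanders over $\F_2^n$, but these do not have arbitrarily small $\lambda$. Golowich \cite{Gol23} achieved every $\lambda>0$ with degree $2^{O(\sqrt n)}$, using subspaces of low rank matrices. Dikstein, Liu and Wigderson iterated his construction and reached degree $2^{n^\varepsilon}$. Their analysis combines Golowich's tensor decomposition of links, spectral estimates for several graphs in the matrix domination poset, containment walks in Grassmann posets, and a decomposition theorem of Madras and Randall \cite{MR02}.

Recently Mao \cite{Mao26} obtained degree polynomial in $n$ for $d=2$ and every fixed $\lambda$, using towers of algebraic curves. In dimension $d$ he obtains linear degree with the bound $1/d$ on links of codimension two. For general $d$ and $\lambda$, we know of no earlier proof of the following theorem other than the original one.

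\paragraph{Our result.}
We give a new proof of this statement.

\begin{theorem}[{\cite[Theorem 1.2]{DLW25}}]\label{thm:main}
Fix an integer $d\ge2$ and reals $\lambda,\varepsilon>0$. For infinitely many $n$ there is a $d$-dimensional Cayley complex over $\F_2^n$ that is a $\lambda$-local spectral expander and has degree at most $2^{n^\varepsilon}$.
\end{theorem}

The only outside facts we use are Fourier expansion over $\F_2^n$ and the Schwartz--Zippel lemma. The complexes are explicit and unweighted, and they also give the sparse Grassmann posets of \cite{DLW25} (Remarks~\ref{rem:grass} and~\ref{rem:explicit}). We do not treat the second construction of that paper, the Johnson complexes.

The same argument with other parameters gives a smaller degree.

\begin{theorem}\label{thm:quant}
Fix $d\ge 2$. There is an infinite family of $d$-dimensional Cayley $o(1)$-local spectral expanders over $\F_2^n$ whose degree $D$ satisfies $\log\log D\le(\log\log n)^{1+o(1)}$.
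\end{theorem}

For comparison, quasipolynomial degree would mean $\log\log D=O(\log\log n)$. When $d=2$ and $\lambda$ is fixed, Mao's bound is better.

\paragraph{Proof overview.}
Let $\F$ be a large field of characteristic two. The faces of our complex are obtained by evaluating a random linear map $L:\F^d\to\F^\ell$ at a few points. The links expand if, given the values of $L$ at some of these points, two further values are weakly correlated. The degree is small if each value of $L$ ranges over a small set.

To go from $d$ to $d+1$, we add a uniformly random column $u$, which gives the map $(t,p)\mapsto tu+L(p)$. Its value at a point $(1,p)$ is a uniform vector that is independent of $L$. After conditioning on that vector we are left with $L$ itself. So every correlation bound is inherited from $L$, except the one with no conditioning. That one concerns a Cayley graph generated by a value of $L$, and it holds if this value has small bias.

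This map is dense, so we enlarge its ambient space. We replace the value $u+L(p)$ at $(1,p)$ by $\varphi(u+L(p))$, for an injective polynomial map $\varphi$ into a much larger space. Injectivity preserves both the correlations and the number of values. To preserve linearity, $\varphi$ must be affine along every direction $v$ that $L$ can output. We cut $u$ into $k$ blocks, take their tensor product, and divide out the terms that would be nonlinear in $v$. If the tensors $v\otimes v$ span at most a $k^{-4}$ fraction of all matrices, then half of the dimensions survive, and $\ell$ grows to $\Omega_k(\ell^k)$.

Finally, $\varphi(u)\otimes\varphi(u)$ is symmetric in each of the $k$ blocks. So the corresponding fraction for the new map is exponentially small in $k$. It is therefore below $k^{-4}$, and the step can be repeated.

\paragraph{Relation to earlier work.}
The closest work is Mao's two-dimensional construction \cite{Mao26}. His generators are scalar multiples of evaluations of functions that are affine along a small-bias set of directions, and he uses the additivity of squaring to form triangles. For $d=2$ our triangles have the same shape as his. What we add is the induction on dimension, together with an invariant that supplies the affine functions at every step and is reproduced by them. This replaces the curves and determinants of \cite{Mao26}, at a cost in degree. Generating a Cayley complex from bases of subspaces is due to Golowich \cite{Gol23}, and repeatedly enlarging the ambient space is the strategy of \cite{DLW25}. Our dimension count is in the spirit of Golod and Shafarevich \cite{GS64}.

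\subsection{Open questions}
The question of \cite{DLW25,Mao26} remains: can the degree be polynomial in $n$ for all $d$ and $\lambda$? Our argument does not reach even quasipolynomial degree. The loss comes from the span of the tensors $v\otimes v$, which we bound only by $\ell^{2-o(1)}$ in the later steps. Can this be made $\ell^{2-\Omega(1)}$ in every dimension?

\subsection{Organization of this paper}
Section~\ref{sec:prelim} collects definitions and three standard facts. Section~\ref{sec:main} first reduces Theorem~\ref{thm:main} to an inductive step and a passage from linear maps to complexes. It then proves these two statements, and ends with Theorem~\ref{thm:quant}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\F$ is the field with $q=2^r\ge4$ elements, random variables have finite support, and logarithms are in base two. Linear algebra is over $\F$ unless we mention $\F_2$.

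\subsection{Correlation and bias}

The \emph{maximal correlation} $\rho(A,B)$ of two random variables \cite{Ren59} is the least $\rho\ge0$ such that
\[
|\Cov(f(A),g(B))|\le\rho\sqrt{\Var f(A)\cdot\Var g(B)}
\]
for all real functions $f,g$. We write $\rho(A,B\mid C)$ for its maximum over the conditional distributions given a value of $C$. Two random variables are \emph{equivalent} if each is a function of the other. The following is immediate from the definitions.

\begin{observation}\label{obs:rho}
Replacing any of $A,B,C$ by an equivalent variable does not change $\rho(A,B\mid C)$. If $y$ is independent of $(A,B,C)$, then $\rho\big((y,A),(y,B)\mid(y,C)\big)=\rho(A,B\mid C)$.
\end{observation}

A random vector $v$ in a finite $\F_2$-vector space is \emph{$\eta$-biased} if $|\E\chi(v)|\le\eta$ for every nontrivial additive character $\chi$. The nontrivial characters of $\F^\ell$ are the functions $w\mapsto(-1)^{\Tr\alpha(w)}$, where $\alpha$ is a nonzero linear form and $\Tr:\F\to\F_2$ is the trace.

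\begin{claim}\label{claim:cayley}
If $v$ is $\eta$-biased, and $y$ is uniform and independent of $v$, then $\rho(y,y+v)\le\eta$.
\end{claim}
\begin{proof}
We have $\Cov(f(y),g(y+v))=\sum_{\chi\ne1}\hat f(\chi)\hat g(\chi)\E\chi(v)$. Apply Cauchy--Schwarz and Parseval.
\end{proof}

\begin{claim}\label{claim:poly}
Let $P$ be a nonconstant polynomial over $\F$ of total degree at most $k$ and of degree at most one in each variable. Then $|\E_u(-1)^{\Tr P(u)}|\le k/q$ for uniform $u$.
\end{claim}
\begin{proof}
Take a variable $z$ that appears in $P$. Write $P=zA+B$, where $A\neq0$ and $B$ do not involve $z$. The average over $z$ vanishes wherever $A$ does not. By the Schwartz--Zippel lemma \cite{Sch80,Zip79}, $A$ vanishes with probability at most $\deg(A)/q\le k/q$.
\end{proof}

\subsection{Vector spaces}

\begin{definition}[Generic subspaces and diamonds]
A $j$-dimensional subspace of $\F^d$ is \emph{generic} if its projection to the first $j$ coordinates is bijective. A \emph{diamond of level $j$} is a triple of subspaces $(U,U_1,U_2)$ with $U\subseteq U_1\cap U_2$, such that $U,U_1,U_2,U_1+U_2$ are generic and have dimensions $j,j+1,j+1,j+2$ respectively.
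\end{definition}

The map $\gamma(c)=(c,c^2,c^4,\dots,c^{2^{d-1}})$ from $\F$ to $\F^d$ is $\F_2$-linear. It produces generic subspaces, by a classical fact of Moore \cite{Moo96}.

\begin{claim}\label{claim:moore}
If $j\le d$ and $c_1,\dots,c_j\in\F$ are linearly independent over $\F_2$, then $\gamma(c_1),\dots,\gamma(c_j)$ span a generic subspace of dimension $j$.
\end{claim}
\begin{proof}
Otherwise the first $j$ coordinates of these vectors form a singular matrix, so some nonzero polynomial $\sum_{i<j}a_iz^{2^i}$ vanishes at $c_1,\dots,c_j$. Being additive, it vanishes on their $\F_2$-span. This gives $2^j$ roots, but the degree is at most $2^{j-1}$.
\end{proof}

\subsection{Simplicial complexes}\label{sec:complexes}

If $(x,x')$ is a random oriented edge of a weighted graph $G$, then $\lambda(G)$ is the maximum of $|\E f(x)f(x')|$ over functions with $\E f(x)=0$ and $\E f(x)^2=1$. In particular $\lambda(G)\le\rho(x,x')$.

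A weighted $d$-dimensional complex is given by a distribution over its top faces. Ordering a random top face uniformly gives a tuple $(x_0,\dots,x_d)$ of distinct vertices that is \emph{exchangeable}, meaning that its distribution is invariant under permutations. Conversely, each such tuple defines a complex. For $-1\le j\le d-2$, a random oriented edge in the link graph of $\{a_0,\dots,a_j\}$ is the pair $(x_{j+1},x_{j+2})$ conditioned on $x_0=a_0,\dots,x_j=a_j$. The case $j=-1$ is the underlying graph.

A complex on $\F_2^n$ is a \emph{Cayley complex} if its underlying graph is a Cayley graph in which the weight of $\{x,y\}$ depends only on $x+y$. Its \emph{degree} is the number of generators. Every translation invariant distribution over top faces gives a Cayley complex.

\section{Subpolynomial degree Cayley local spectral expanders}\label{sec:main}

The induction is on the following objects. For a random linear map $L:\F^d\to\F^\ell$, let $V(L)$ be the union of the images of all maps in its support, and let
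\[
Q(L)=\spn\{v\otimes v: v\in V(L)\}\subseteq\F^\ell\otimes\F^\ell .
\]
These two sets depend only on the distribution of $L$.

\begin{definition}\label{def:map}
A random linear map $L:\F^d\to\F^\ell$ is a \emph{$[d,\ell,\delta,\eta]$-map} if it has three properties.
\begin{enumerate}
\item \emph{Expansion.} $\rho\big(L|_{U_1},L|_{U_2}\,\big|\,L|_U\big)\le\eta$ for every diamond $(U,U_1,U_2)$ in $\F^d$.
\item \emph{Small bias.} $L(p)$ is $\eta$-biased for every $p$ with nonzero first coordinate.
\item \emph{Few squares.} $\dim Q(L)\le\delta\ell^2$.
\end{enumerate}
Its \emph{size} is the largest number of values taken by $L(p)$, over all $p$ with nonzero first coordinate.
\end{definition}

The zero map $\F^0\to\F^\ell$ is a $[0,\ell,\delta,\eta]$-map for all $\delta,\eta\ge0$: the first two conditions are vacuous and $Q(L)=\{0\}$. This is our base case. The first two properties are what we need to get a complex.

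\begin{proposition}\label{prop:complex}
Let $d\ge2$ and $2^d/q\le\eta<1$. If there is a $[d,\ell,\delta,\eta]$-map of size at most $M$, then there is a $d$-dimensional Cayley $\eta$-local spectral expander over $\F_2^{r(\ell+1)}$ of degree at most $qM$.
\end{proposition}

The third property drives the inductive step.

\begin{theorem}\label{thm:step}
Let $m\ge k\ge64$ be powers of two, let $d\ge0$, and let $\eta\ge k/q$. If there is a $[d,\,km,\,k^{-4},\,\eta]$-map, then there is a $[d+1,\,m^k/2,\,2^{-k/2},\,\eta]$-map of size at most $q^{km}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:complex} and Theorem~\ref{thm:step}]
We may assume $\lambda<1$. Fix powers of two $k\ge\max\{64,2/\varepsilon\}$ and $q=2^r\ge\max\{k,2^d\}/\lambda$, and set $\eta=\lambda$. Let $\ell_0\ge k^2$ be any power of two, and put $\ell_{i+1}=(\ell_i/k)^k/2$. This is an increasing sequence of powers of two.

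Since $2^{-k/2}\le k^{-4}$, we can apply Theorem~\ref{thm:step} $d$ times, starting from the zero map into $\F^{\ell_0}$. We get a $[d,\ell_d,k^{-4},\lambda]$-map of size at most $q^{\ell_{d-1}}$. Proposition~\ref{prop:complex} turns it into a Cayley $\lambda$-local spectral expander over $\F_2^n$, with $n=r(\ell_d+1)$. Since $\ell_{d-1}=k(2\ell_d)^{1/k}\le 2kn^{\varepsilon/2}$, its degree $D$ satisfies
\[
\log D\le r(\ell_{d-1}+1)\le3rk\,n^{\varepsilon/2}.
\]
This is at most $n^\varepsilon$ for all large $\ell_0$.
\end{proof}

\subsection{The construction of the next map}\label{sec:construction}

Let $L$ be a $[d,\ell,k^{-4},\eta]$-map with $\ell=km$, and put $\ell'=m^k/2$. We write each $u\in\F^\ell$ as a list of $k$ blocks $u^1,\dots,u^k\in\F^m$.

Let $R\subseteq(\F^m)^{\otimes k}$ be spanned by all tensors $w_1\otimes\dots\otimes w_k$ such that $w_a=v^a$ and $w_b=v^b$ for some $a<b$ and some $v\in V(L)$. The matrix $v^a\otimes v^b$ is a block of $v\otimes v$. So for fixed $a,b$, these matrices span a space of dimension at most $\dim Q(L)\le m^2/k^2$. Hence
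\[
\dim R\le\binom k2\cdot\frac{m^2}{k^2}\cdot m^{k-2}\le\frac{m^k}{2}.
\]
We can therefore fix a \emph{surjective} linear map $\pi:(\F^m)^{\otimes k}\to\F^{\ell'-\ell}$ that vanishes on $R$. Define the injective map
\[
\varphi:\F^\ell\to\F^{\ell'},\qquad\varphi(u)=\big(u,\ \pi(u^1\otimes\dots\otimes u^k)\big).
\]

Let $v\in V(L)$ and expand $(u^1+v^1)\otimes\dots\otimes(u^k+v^k)$. Every term with two or more factors from $v$ lies in $R$. Thus
\begin{equation}\label{eq:affine}
\varphi(u+v)=\varphi(u)+J_u(v),\quad\text{where}\quad
J_u(v)=\Big(v,\ \sum_{a=1}^k\pi(u^1\otimes\dots\otimes v^a\otimes\dots\otimes u^k)\Big).
\end{equation}
The formula for $J_u$ defines a linear map on all of $\F^\ell$.

\begin{definition}[The next map]
Sample $L$ and an independent uniform $u\in\F^\ell$. Define the linear map $L':\F\times\F^d\to\F^{\ell'}$ by $L'(t,p)=t\,\varphi(u)+J_u(L(p))$.
\end{definition}

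By \eqref{eq:affine},
\begin{equation}\label{eq:key}
L'(t,p)=t\,\varphi\big(u+L(p/t)\big)\qquad\text{for all }t\ne0.
\end{equation}
Note that for each fixed $p$, the vector $u+L(p)$ is uniform and independent of $L$.

\subsection{Analysis of a single iteration}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
By \eqref{eq:key}, $L'$ has size at most $q^\ell$. We verify the three properties in Definition~\ref{def:map}.

\medskip\noindent\emph{Expansion.}
Let $(U,U_1,U_2)$ be a diamond of level $j$ in $\F^{d+1}$.

Suppose first that $j=0$. Then $U=\{0\}$, and the lines $U_1,U_2$ are spanned by vectors $(1,p)$ and $(1,p')$. The generic plane $U_1+U_2$ contains the nonzero vector $(0,p'-p)$, so $p'-p$ has nonzero first coordinate. Put $y=u+L(p)$. By \eqref{eq:key} and the injectivity of $\varphi$, the restrictions $L'|_{U_1}$ and $L'|_{U_2}$ are equivalent to $y$ and $y+L(p'-p)$ respectively. Since $L(p'-p)$ is $\eta$-biased and independent of $y$, Claim~\ref{claim:cayley} bounds their correlation by $\eta$.

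Suppose now that $j\ge1$. Then $U$ contains a vector $(1,p)$, and we again put $y=u+L(p)$. For each $W\in\{U,U_1,U_2,U_1+U_2\}$, let $W^-=\{w\in\F^d:(0,w)\in W\}$. Then
\[
W=\spn\{(1,p)\}\oplus(\{0\}\times W^-).
\]
So $\dim W^-=\dim W-1$ and $(U_1+U_2)^-=U_1^-+U_2^-$. Moreover $W^-$ is generic: if the first $\dim W-1$ coordinates of $w\in W^-$ vanish, then the first $\dim W$ coordinates of $(0,w)$ vanish, so $w=0$. Hence $(U^-,U_1^-,U_2^-)$ is a diamond of level $j-1$.

The vectors $(1,p+w)$ with $w\in W^-$ span $W$, and $L'(1,p+w)=\varphi(y+L(w))$. As $\varphi$ is injective, $L'|_W$ is equivalent to $(y,L|_{W^-})$. Since $y$ is independent of $L$, Observation~\ref{obs:rho} gives
\[
\rho\big(L'|_{U_1},L'|_{U_2}\,\big|\,L'|_U\big)=\rho\big(L|_{U_1^-},L|_{U_2^-}\,\big|\,L|_{U^-}\big)\le\eta .
\]

\medskip\noindent\emph{Small bias.}
For $t\ne0$, the vector $L'(t,p)$ is distributed as $t\varphi(u)$. Let $\alpha$ be a nonzero linear form on $\F^{\ell'}$. The polynomial $\alpha(t\varphi(u))$ is the sum of a linear form in $u$ and a $k$-linear form in $u^1,\dots,u^k$. Since $\pi$ is surjective, at least one of the two is nonzero. By Claim~\ref{claim:poly}, the bias is at most $k/q\le\eta$.

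\medskip\noindent\emph{Few squares.}
Let $Q'=\spn\{\varphi(u)\otimes\varphi(u):u\in\F^\ell\}$. Fix $p$ and an outcome of $L'$. The tensor $L'(t,p)\otimes L'(t,p)$ is a polynomial of degree at most two in $t$. By \eqref{eq:key} it lies in $Q'$ for all $t\ne0$. There are at least three such $t$, so by interpolation it lies in $Q'$ for $t=0$ too. Thus $Q(L')\subseteq Q'$.

Now $\varphi(u)\otimes\varphi(u)$ is a polynomial in $u$ with tensor coefficients, and $Q'$ lies in the span of these coefficients. Each of its monomials has degree at most two in each block. Counting such monomials, and using $m\ge k\ge64$, we get
\[
\dim Q'\le\binom{m+2}{2}^{k}\le\Big(\frac23m^2\Big)^k=4\Big(\frac23\Big)^k\ell'^2\le2^{-k/2}\,\ell'^2 .\qedhere
\]
\end{proof}

\subsection{From linear maps to Cayley complexes}

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
Let $L$ be the given map. The vertex set is $\Gamma=\F\times\F^\ell\cong\F_2^{r(\ell+1)}$. Consider the random injective $\F_2$-linear map
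\[
s:\F\to\Gamma,\qquad s(c)=\big(c,\ L(\gamma(c))\big).
\]
Independently of $L$ and of each other, choose a uniform $z\in\Gamma$ and a uniform tuple $(b_0,\dots,b_d)$ of elements of $\F$ that are affinely independent over $\F_2$. Such tuples exist because $q\ge2^d$. The vertices $x_i=z+s(b_i)$ are distinct, and their joint distribution is exchangeable and translation invariant. So they define a $d$-dimensional Cayley complex $X$.

Setting $c_i=b_i-b_0$, we can also write
\[
x_i=x_0+s(c_i)\qquad(1\le i\le d).
\]
Here $x_0$, $L$ and $(c_1,\dots,c_d)$ are independent, $x_0$ is uniform, and $(c_1,\dots,c_d)$ is a uniform $\F_2$-linearly independent tuple.

\medskip\noindent\emph{The underlying graph.}
A random generator is $s(c)$ for uniform $c\ne0$. The first coordinate of $\gamma(c)$ is $c$, so the degree is at most $qM$. Take a nontrivial character $\chi_1\chi_2$ of $\F\times\F^\ell$. If $\chi_2$ is nontrivial, then the mean of $\chi_1\chi_2$ on $s(c)$ has absolute value at most $\eta$ for each fixed $c\neq 0$, by the small bias of $L$. Otherwise the mean over $c$ has absolute value $1/(q-1)\le\eta$. So the generator is $\eta$-biased, and Claim~\ref{claim:cayley} shows that the underlying graph has $\lambda\le\eta$.

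\medskip\noindent\emph{The other links.}
Let $0\le j\le d-2$, and condition on $x_0,\dots,x_j$ for the rest of the proof. This is the same as conditioning on $x_0$, on $c_1,\dots,c_j$, and on $L|_U$, where $U=\spn\{\gamma(c_1),\dots,\gamma(c_j)\}$.

The pair $(c,c')=(c_{j+1},c_{j+2})$ is still independent of $L$. It is a uniform oriented edge of the complete multipartite graph $K$ whose parts are the $2^{r-j}-1$ nonzero cosets of the $\F_2$-span of $c_1,\dots,c_j$. The parts have equal size, so
\[
\lambda(K)=\frac1{2^{r-j}-2}\le\frac{2^d}q\le\eta .
\]

Let $f$ be a function of mean zero on the vertices of the link. For a vertex $c$ of $K$, the random variable $f_c=f(x_0+s(c))$ depends only on the restriction of $L$ to $U_c=U+\spn\{\gamma(c)\}$. Let $g(c)$ and $\sigma(c)$ be its mean and standard deviation over $L$. Then $\E_cg(c)=0$.

For every edge $(c,c')$ of $K$, Claim~\ref{claim:moore} shows that $(U,U_c,U_{c'})$ is a diamond. So the expansion of $L$ gives $|\Cov(f_c,f_{c'})|\le\eta\,\sigma(c)\sigma(c')$. Therefore
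\begin{align*}
\big|\E f(x_{j+1})f(x_{j+2})\big|
&\le\Big|\E_{c,c'}g(c)g(c')\Big|+\E_{c,c'}\big|\Cov(f_c,f_{c'})\big|\\
&\le\eta\E_cg(c)^2+\eta\E_c\sigma(c)^2=\eta\E f(x_{j+1})^2 .
\end{align*}
The second inequality uses $\lambda(K)\le\eta$ for the first term and Cauchy--Schwarz for the second. So the link graph has $\lambda\le\eta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[Grassmann posets]\label{rem:grass}
Let $Y$ be the Grassmann poset whose top subspaces are the $\F_2$-spans of $s(c_1),\dots,s(c_d)$, with the induced distribution. Given such a subspace, this tuple is a uniform basis of it. So $X$ is the Cayley complex that \cite{Gol23} attaches to $Y$, and the link graph of $w\in Y$ is the link graph in $X$ of $0$ together with a basis of $w$. The lines of $Y$ correspond to the generators of $X$, which span $\Gamma$. Hence we also recover the sparse expanding Grassmann posets of \cite[Theorem 3.6]{DLW25}.
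\end{remark}

\begin{remark}[Weights and explicitness]\label{rem:explicit}
By \eqref{eq:key}, $L'$ determines $u$ and $L$. By induction, each of our maps is uniform on its support. The tuple $(x_0,\dots,x_d)$ determines $x_0,c_1,\dots,c_d$, and it determines $L$ by Claim~\ref{claim:moore}. So the top faces of $X$ are uniformly weighted.

To compute $\pi$, one may use in place of $Q(L)$ the span of the coefficients of $\varphi\otimes\varphi$ from the previous step. This space contains $Q(L)$ and obeys the same dimension bound. Gaussian elimination then computes all the maps $\pi$ in time polynomial in $n$, for fixed $d,\lambda,\varepsilon$.
\end{remark}

\subsection{Letting the number of blocks grow}

So far we have used only that $2^{-k/2}\le k^{-4}$. The gap between the two lets each step use exponentially more blocks than the one before.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
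Let $k_0\ge\max\{64,2^d\}$ be a power of two, which will tend to infinity. Set
\[
k_{i+1}=2^{k_i/8},\qquad\ell_0=k_0^2,\qquad\ell_{i+1}=(\ell_i/k_i)^{k_i}/2 .
\]
All of these are powers of two, the $k_i$ increase, and $2^{-k_i/2}=k_{i+1}^{-4}$. By induction, $\ell_{i+1}\ge k_i^{k_i}/2\ge2^{k_i}\ge k_{i+1}^2$.

Take $q=k_{d-1}^2$ and $\eta=1/k_{d-1}$. Apply Theorem~\ref{thm:step} with $k=k_0,\dots,k_{d-1}$ in turn, and then Proposition~\ref{prop:complex}. We get a Cayley $\eta$-local spectral expander over $\F_2^n$ with $n\ge\ell_d\ge2^{k_{d-1}}$, and with degree $D\le q^{\ell_{d-1}+1}$.

Write $\kappa=k_{d-2}=8\log k_{d-1}$. Then $\kappa\le8\log\log n$ and $\log q=\kappa/4$. Each $k_i$ with $i<d-2$ is $O(\log\kappa)$, and so is $\log\ell_0$. Hence
\[
\log\ell_{d-1}\le k_0k_1\cdots k_{d-2}\log\ell_0\le\kappa^{1+o(1)} .
\]
It follows that $\log\log D\le\kappa^{1+o(1)}\le(\log\log n)^{1+o(1)}$, while $\eta\to0$.
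\end{proof}

\end{document}
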